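\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}
\title{Skew group algebras of path algebras and\\ preprojective algebras for non-linear actions}
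\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet described the skew group algebra of a finite group acting linearly on a path algebra or on a preprojective algebra. We show that the resulting descriptions of finite-dimensional modules remain true for non-linear actions of $p$-groups, although such actions need not be linearizable. For path algebras, we also treat an arbitrary finite group stabilizing the arrow ideal, under a condition on its elements whose order is not a prime power. For path algebras of polynomial growth, we obtain a Morita equivalence for every action of every finite group. The order of the group is always invertible in the base field.
\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $k$ is an algebraically closed field and $G$ is a finite group whose order is invertible in $k$. When $G$ acts on a $k$-algebra $A$, we write $AG$ for the skew group algebra, in which $gag^{-1}=g(a)$. We write $\md A$ for the category of finite-dimensional left $A$-modules.

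Fix a finite quiver $Q$ with vertex set $I$, and compose paths from right to left. Let $R\subset kQ$ be the span of the vertex idempotents $e_i$, let $M$ be the span of the arrows and let $J$ be the ideal generated by $M$. An automorphism of $kQ$ is \emph{linear} if it permutes the $e_i$ and stabilizes $M$. An automorphism, or an action of $G$, is \emph{linearizable} if it is conjugate under $\Aut(kQ)$ to a linear one.

Suppose that $G$ acts on $kQ$ and stabilizes $J$. Then $G$ acts on $R=kQ/J$ and on $J/J^2$, hence linearly on $\gr kQ=\bigoplus_n J^n/J^{n+1}\simeq kQ$. We denote by $Q_G$ the quiver attached to this linear action by Demonet \cite{De}. Its vertices are the isomorphism classes of simple $RG$-modules. These correspond to the pairs $(i,\rho)$, where $i$ represents a $G$-orbit in $I$ and $\rho$ is an irreducible representation of the stabilizer of $i$. With our conventions, the number of arrows from $U$ to $U'$ is
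$$\dim\Hom_{RG}\bigl(U',(J/J^2)\otimes_R U\bigr).$$

\begin{thm}\label{th1}
Let $G$ act on $kQ$ by algebra automorphisms stabilizing $J$. Suppose that for each $g\in G$ there is a prime power $q\geqslant 1$ such that the automorphism $g^q$ is linearizable. Then
$$\md\,(kQ)G\simeq\md k(Q_G).$$
\end{thm}

The condition on $g$ is empty when the order of $g$ is a prime power. Both the prime and the linearizing automorphism may depend on $g$. For linear actions, the theorem is due to Reiten and Riedtmann \cite{RR} when $G$ is cyclic and to Demonet \cite[theorem 1]{De} in general. In that case it comes from a Morita equivalence, which Le Meur \cite{LM} made explicit.

The second result concerns the preprojective algebra $\Pi_Q=k\overline Q/(r)$, where $\overline Q$ is the double of $Q$ and $r=\sum_a(aa^*-a^*a)$, the sum being over the arrows of $Q$. The case $H=G$ follows from \cite[theorem 2]{De}.

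\begin{thm}\label{th2}
Let $G$ act on $k\overline Q$ by automorphisms which permute the $e_i$, stabilize the arrow ideal and fix $r$. Suppose that some normal subgroup $H$ of prime power index acts linearly. Then $(\overline Q)_G$ is the double of a quiver $Q'$, and
$$\md\,(\Pi_Q)G\simeq\md\Pi_{Q'}.$$
\end{thm}

For many groups, all hypotheses on the action in theorem \ref{th1} disappear. A \emph{translation} is an automorphism of $kQ$ which adds a multiple of $e_i$ to each loop at $i$, and fixes the vertices and the other arrows.

\begin{cor}\label{c1}
\begin{enumerate}
\item Let a $p$-group $G$ act on $kQ$ by arbitrary automorphisms. After conjugation by a translation, $G$ stabilizes $J$, and $\md\,(kQ)G\simeq\md k(Q_G)$.
\item If $Q$ has no loops, the same holds for every action of a group all of whose elements have prime power order, such as $S_3$, $S_4$, $A_5$ or $A_6$.
\item After conjugation by a translation, the conclusion of theorem \ref{th2} holds for every action of a $p$-group on $k\overline Q$ which permutes the $e_i$ and fixes $r$.
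\end{enumerate}
\end{cor}

One can instead restrict the quiver and leave both the group and the action arbitrary. Recall that $kQ$ has polynomial growth exactly when each strongly connected component of $Q$ is either a vertex without loops or an oriented cycle.

\begin{thm}\label{th3}
Suppose that $kQ$ has polynomial growth, and let $G$ act on $kQ$ by arbitrary automorphisms. After conjugation by a translation, $G$ stabilizes $J$, and $(kQ)G$ is Morita equivalent to $k(Q_G)$.
\end{thm}

These statements cannot be obtained by linearizing the action: section \ref{ex} gives non-linearizable actions to which theorems \ref{th1} and \ref{th3} apply.

The proofs of theorems \ref{th1} and \ref{th2} compare the simple modules on both sides, and the extensions between them. This point of view comes from Le Bruyn \cite{LB}. For a formally smooth algebra in characteristic zero, he recovers these data from a quiver built on the connected components of the representation varieties. For an arbitrary $G$ we do not know these components. We use Smith theory for the cyclic subgroups of $G$ only, and proposition \ref{rec} shows that the resulting numerical information is enough.

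The results fall short of the best conceivable statement in two ways. First, we have neither proved nor disproved theorem \ref{th1} for all actions of all finite groups. The condition on $g^q$ serves only to make the fixed locus in lemma \ref{num} connected. Second, theorems \ref{th1} and \ref{th2} concern finite-dimensional modules, and we do not claim that they come from Morita equivalences.

\section{An example}\label{ex}

Assume that $\operatorname{char}k\neq2$. Let $Q$ have two vertices $1,2$, a loop $x$ at $1$, a loop $y$ at $2$, two arrows $u,v\colon2\to1$ and an arrow $w\colon1\to2$. Let $P$ be the span of the paths $x^iuy^j$ and $x^ivy^j$. It is a free module over the commutative ring $k[x,y]$, with basis $u,v$. For $f\in k[x,y]$ write $\bar f(x,y)=f(x,-y)$, and put $\omega=x(1+y)$ and $\nu=\omega\bar\omega$. Define two automorphisms of $kQ$, fixing the vertices, by
\begin{center}
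\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $x$ & $y$ & $w$ & $u$ & $v$\\ \hline
$s$ & $-x$ & $y$ & $w$ & $u$ & $-v$\\ \hline
$t$ & $x$ & $-y$ & $w$ & $\omega^3u+(1-\nu)v$ & $(1+\nu+\nu^2)u-\bar\omega^3v$\\ \hline
\end{tabular}
\end{center}
One checks that $s^2=t^2=1$, and that $z=(st)^2$ fixes $x,y,w$ and changes the signs of $u,v$. So $G=\langle s,t\rangle$ is dihedral of order $8$. Obtaining non-linearizable actions from equivariant vector bundles is an idea of Schwarz \cite{Sc}. The matrix of $t$ is adapted from Freudenburg and Moser-Jauslin \cite{FM}, whose example was transferred to free metabelian algebras in \cite{NU}.

This action is not linearizable. Otherwise, by lemma \ref{norm}(3) below, $G$ stabilizes an $R$-bimodule $M'$ with $kQ=T_R(M')$. Let $K=(u,v)$ be the ideal generated by all $a-z(a)$, let $B=kQ/K$, and let $M'_-$ be the $(-1)$-eigenspace of $z$ in $M'$. Then
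$$B\otimes_RM'_-\otimes_RB\simeq K/K^2\simeq B\otimes_R(ku\oplus kv)\otimes_RB .$$
Hence $M'_-=e_1M'_-e_2$, and $P\simeq e_1(K/K^2)e_2$ is freely generated by the $G$-stable plane $M'_-$. Thus $P$ has a basis $p,t(p)$ with $s(p)=p$. After scaling $p$, its determinant with respect to $u,v$ is $1$.

Write $p=p_1u+p_2v$ and $h=(1-\nu)p_1-\omega^3p_2$. Multiplying the determinant by $1-\nu$ gives $1-\nu=h\bar h-p_2\bar p_2$. As $h$ is even and $p_2$ is odd in $x$, we can write $h=h_0+yh_1$ and $p_2=x(h_2+yh_3)$ with $h_i\in k[x^2,y^2]$. Then
$$1-x^2+x^2y^2=h_0^2-y^2h_1^2-x^2h_2^2+x^2y^2h_3^2 .$$
For any monomial order, the leading monomials of the four terms on the right have different exponents modulo $4$, so they do not cancel. Using both lexicographic orders, we see that the $h_i$ are constants. Therefore $h=\pm1$ and $p_2\in\{\pm\omega,\pm\bar\omega\}$. Since $1-\nu$ divides $h+\omega^3p_2$, one of $\omega^4$, $\omega^2$ is constant on the curve $\nu=1$. But $\omega$ takes infinitely many values on this curve, a contradiction.

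We now compute $Q_G$. The group has four characters $\lambda$ of degree $1$ and one irreducible representation $\sigma$ of degree $2$. In $J/J^2$, the arrows $x$ and $y$ afford two characters $\chi$ and $\chi'$, the arrow $w$ affords the trivial character, and $u,v$ afford $\sigma$. So $Q_G$ has ten vertices $(i,\rho)$. Its arrows are a loop at $(1,\sigma)$, a loop at $(2,\sigma)$ and, for all $\lambda$ and $\rho$,
\begin{gather*}
(1,\lambda)\to(1,\lambda\chi),\qquad(2,\lambda)\to(2,\lambda\chi'),\qquad(1,\rho)\to(2,\rho),\\
(2,\lambda)\to(1,\sigma),\qquad(2,\sigma)\to(1,\lambda).
\end{gather*}
Theorem \ref{th1} gives $\md\,(kQ)G\simeq\md k(Q_G)$. If $w$ is deleted, the action is still not linearizable, by the same argument, and theorem \ref{th3} gives a Morita equivalence.

\section{Proofs of the main results}

We use Smith's theorem in the following form (\cite[7.5]{Se}, see also \cite[\S6]{IZ}). Call a separated $k$-scheme $X$ of finite type \emph{$p$-acyclic} if its \'etale cohomology with coefficients in $\mathbb F_p$ is that of a point. \emph{If a finite $p$-group acts on a $p$-acyclic $X$, then the fixed locus is $p$-acyclic, and in particular non-empty and connected.} For $p\neq\operatorname{char}k$, affine spaces and affine cones are $p$-acyclic, by homotopy invariance.

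\subsection{Proof of theorem \ref{th1}}\label{pr1}

Put $A=kQ$. We first arrange that $G$ permutes the vertices. Part (1) of the next lemma is well known (see \cite{Be}).

\begin{lem}\label{norm}
\begin{enumerate}
\item Every finitely generated projective $A$-module is a direct sum of modules $Ae_i$.
\item Every automorphism $\varphi$ of $A$ is uniquely of the form $\Ad(u_\varphi)\circ\varphi^\natural$, where $u_\varphi\in1+J$ is a unit and $\varphi^\natural$ permutes the $e_i$.
\item If $\psi^{-1}\varphi\psi$ is linear, then $\varphi^\natural$ stabilizes $\psi^\natural(M)$.
\item If $G$ stabilizes $J$, then $g\mapsto g^\natural$ is an action of $G$. It induces the same action on $\gr A$ as the given one, and the two skew group algebras are isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Give a submodule $P\subset A^n$ the increasing filtration by path length. The associated graded module is a graded submodule of $A^n$. It is projective since $A$ is hereditary, hence of the form $A\otimes_RW$ by the graded Nakayama lemma. An $R$-linear lifting of $W$ to $P$ gives $A\otimes_RW\simeq P$.

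(2) By (1), there is a permutation $\pi$ of $I$ with $A\varphi(e_i)\simeq Ae_{\pi(i)}$. So there is a unit $u$ with $\varphi(e_i)=ue_{\pi(i)}u^{-1}$ for all $i$. Multiplying $u$ on the right by a unit of $R$, we get $u\in1+J$.

For uniqueness, let $u$ be any unit such that $\Ad(u)$ permutes the $e_i$. Reduction modulo $J$ shows that it fixes them, so $u\in\bigoplus_ie_iAe_i$. Each $e_iAe_i$ is a graded domain with $k$ in degree $0$. Hence $u\in R$.

(3) Let $\ell=\psi^{-1}\varphi\psi$. Then $(\psi^\natural)^{-1}\varphi^\natural\psi^\natural=\Ad(u)\circ\ell$ for a unit $u$ such that $\Ad(u)$ permutes the $e_i$. As above $u\in R$, so this automorphism stabilizes $M$.

(4) Uniqueness gives $(gh)^\natural=g^\natural h^\natural$ and $u_{gh}=u_g\,g^\natural(u_h)$. So $ag\mapsto au_gg$ is an isomorphism between the skew group algebras. Finally, $\Ad(u_g)$ acts trivially on $\gr A$.
\end{proof}

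From now on $G$ permutes the $e_i$. Put $\Lambda=AG$ and $S=RG\subset\Lambda$. By Maschke's argument, a $\Lambda$-module is projective if and only if it is projective over $A$. So $\Lambda$ is left and right hereditary. For $N\in\md\Lambda$, let $N_0$ be the $\Lambda$-module which has the same underlying $S$-module as $N$ and is killed by $J$.

\begin{lem}\label{num}
Under the hypotheses of theorem \ref{th1}, $\dim\Hom_\Lambda(P,N)=\dim\Hom_\Lambda(P,N_0)$ for every finitely generated projective $\Lambda$-module $P$ and every $N\in\md\Lambda$.
\end{lem}

\begin{proof}
Let $X$ be the affine space of all $A$-module structures $x\colon A\to\End_k(N)$ extending the $R$-module structure of $N$. The group $G$ acts on $X$ by
$$(g\cdot x)(a)=g\,x(g^{-1}(a))\,g^{-1},$$
and $N$, $N_0$ define two fixed points $x_1$, $x_0$. As $P$ is finitely generated and projective over $A$, the spaces $E_x=\Hom_A(P,(N,x))$ form a $G$-equivariant vector bundle on $X$. We have to compare the dimensions of $E_{x_1}^G$ and $E_{x_0}^G$.

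Let $g\in G$, and let $q$ be a power of a prime $p$ such that $h=g^q$ is linearizable. By lemma \ref{norm}(3), $h$ stabilizes an $R$-bimodule $M'$ with $A=T_R(M')$. Restriction to $M'$ identifies $X$ with the vector space of bimodule maps $M'\to\End_k(N)$, on which $h$ acts linearly. So $X^h$ is an affine space. The $p$-group $\langle g\rangle/\langle h\rangle$ acts on it, and is trivial if $p=\operatorname{char}k$. By Smith's theorem, $X^g$ is connected.

Over $X^g$, the bundle $E$ is the direct sum of its eigenbundles for $g$. Hence $g$ has the same eigenvalues, with multiplicities, on $E_{x_1}$ and $E_{x_0}$. This holds for all $g$, and $|G|$ is invertible in $k$. So these two representations of $G$ are isomorphic.
\end{proof}

The next proposition does not involve a group. The dimension vector of a $\Gamma$-module means that of its restriction to $k\Delta$.

\begin{prop}\label{rec}
Let $\Delta$ be a finite quiver with arrow ideal $\fj$. Let $\Gamma$ be a finitely generated, left and right hereditary algebra, with an ideal $\fm$ and a homomorphism $\theta\colon k\Delta\to\Gamma$. Assume that
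\begin{enumerate}
\item[(a)] $\theta$ induces isomorphisms $k\Delta/\fj^n\simeq\Gamma/\fm^n$ for all $n$;
\item[(b)] for each finitely generated projective $\Gamma$-module $P$, the number $\dim\Hom_\Gamma(P,N)$ depends only on the dimension vector of $N\in\md\Gamma$.
\end{enumerate}
Then there is an equivalence $\md\Gamma\simeq\md k\Delta$ which preserves dimension vectors.
\end{prop}

\begin{proof}
For a vertex $v$, let $f_v\in\Gamma$ be its idempotent, $S_v$ the corresponding simple $\Gamma/\fm$-module and $\varepsilon_v$ the dimension vector of $S_v$. Let $\langle-,-\rangle$ be the Euler form of $\Delta$. Since $\Gamma$ is finitely generated, a submodule of finite codimension in a finitely generated module is finitely generated. So every finite-dimensional left or right module has a resolution of length one by finitely generated projective modules.

\emph{Step 1: if $N,N'\in\md\Gamma$ have dimension vectors $\alpha,\beta$, then}
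\begin{equation}\label{euler}
\dim\Hom_\Gamma(N,N')-\dim\Ext^1_\Gamma(N,N')=\langle\alpha,\beta\rangle .
\end{equation}
Resolving $N$ and using (b), we see that the left side depends on $N'$ only through $\beta$. Next, $\Ext^i_\Gamma(N,N')$ is dual to $\Tor_i^\Gamma(N'^*,N)$, and $P\otimes_\Gamma N\simeq\Hom_\Gamma(\Hom(P,\Gamma),N)$ for a finitely generated projective right module $P$. Resolving $N'^*$, we see that the left side depends on $N$ only through $\alpha$. We may thus take $N=S_v$ and $N'=S_w$. Then \eqref{euler} follows from (a) with $n=2$.

\emph{Step 2: the dimension vector of a simple module in $\md\Gamma$ is that of a simple $k\Delta$-module.}
We use the following criterion (\cite[theorem 4]{LP}, and \cite{DZ} in positive characteristic). Let $\alpha\neq0$, and let $\Sigma$ be the full subquiver on its support. There is a simple $k\Delta$-module of dimension vector $\alpha$ if and only if $\Sigma$ is strongly connected and one of the following holds:
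\begin{itemize}
\item $\Sigma$ is a vertex without loops or an oriented cycle, and $\alpha_v=1$ for all $v\in\Sigma$;
\item $\Sigma$ is of neither type, and $\langle\alpha,\varepsilon_v\rangle\leqslant0$ and $\langle\varepsilon_v,\alpha\rangle\leqslant0$ for all $v\in\Sigma$.
\end{itemize}

Let $N\in\md\Gamma$ be simple, of dimension vector $\alpha$. Let $\fa$ be the annihilator of $\bigoplus_{v\in\Sigma}S_v$, and put $\fb=\bigcap_n\fa^n$. We claim that $\fb N=0$.

The right module $\fa$ is finitely generated and projective, so $\fa\otimes_\Gamma-$ is exact and commutes with intersections of submodules. Hence $\fa\fb=\bigcap_n\fa^{n+1}=\fb$. The left module $\fb$ is projective. By \cite{Al}, a projective left module over a left semihereditary ring is a direct sum of finitely generated modules. Each such summand $P$ of $\fb$ satisfies $\fa P=P$, so $\Hom_\Gamma(P,S_v)=0$ for $v\in\Sigma$. By (b), $\Hom_\Gamma(P,N)=0$. Thus $\Hom_\Gamma(\fb,N)=0$, which proves the claim.

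By (a), $\Gamma/\fa^n$ is the quotient of $k\Sigma$ by the paths of length at least $n$. So $\Gamma/\fb$ embeds in the completed path algebra of $\Sigma$. For $v,w\in\Sigma$, simplicity gives $f_w\Gamma f_vN\neq0$. Hence $\Sigma$ contains a path from $v$ to $w$, and $\Sigma$ is strongly connected.

If $\Sigma$ is a vertex without loops or an oriented cycle, then $f_v(\Gamma/\fb)f_v$ is commutative, so its simple module $f_vN$ has dimension $1$. In the remaining case, either $N$ is some $S_v$ and there is nothing to prove, or there are no non-zero maps between $N$ and any $S_v$. Then \eqref{euler} gives the required inequalities.

\emph{Step 3: the number of simple modules.}
Let $\alpha$ be the dimension vector of a simple $k\Delta$-module. If $\Sigma$ is a vertex without loops, then $\Gamma/\fb=k$, and $\Gamma$ has exactly one simple module of dimension vector $\alpha$. We show that otherwise it has $|k|$ of them, up to isomorphism.

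Consider the restriction map $\Rep(\Gamma,\alpha)\to\Rep(k\Delta,\alpha)$ between the schemes of representations on $\bigoplus_vk^{\alpha_v}$. By (a), it induces a bijection between the deformations of $\bigoplus_vS_v^{\alpha_v}$ over any local Artin $k$-algebra. So it is \'etale at this point, and its image contains a dense open set. We may shrink this set so that it consists of simple modules. A $\Gamma$-module with simple restriction is simple.

The trace along an oriented cycle of $\Sigma$ without repeated vertices is a non-constant invariant function. It takes all but finitely many values on our open set. This gives $|k|$ isomorphism classes, and there are no more because $\Gamma$ is finitely generated.

\emph{Step 4: conclusion.}
The preceding steps also apply to $k\Delta$ itself, by lemma \ref{norm}(1). So there is a bijection between the simple objects of $\md\Gamma$ and of $\md k\Delta$ which preserves dimension vectors. By \eqref{euler}, it is an isomorphism of Ext-quivers.

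Now $\md\Gamma$ is the category of finite-dimensional comodules over the finite dual coalgebra $\Gamma^\circ$. This coalgebra is hereditary. Indeed, its comodules are the locally finite $\Gamma$-modules, which are closed under extensions, and $\Ext^1_\Gamma(N,-)$ is right exact for each simple $N$. So quotients of injective comodules are injective. Over an algebraically closed field, a hereditary coalgebra has the same comodule category as the path coalgebra of its Ext-quiver \cite{CM,Ch}. The same applies to $k\Delta$, and the proposition follows.
\end{proof}

We can now finish the proof of theorem \ref{th1}. By averaging, choose a $G$-equivariant $R$-bimodule section of $J\to J/J^2$. It extends to an equivariant homomorphism $\gr A\to A$ which induces the identity on associated graded algebras. Hence we get a homomorphism $(\gr A)G\to\Lambda$ which is an isomorphism modulo each power of the ideals generated by the arrows.

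Let $f\in S$ be a sum of orthogonal primitive idempotents, one for each simple $S$-module. Then $SfS=S$, so $\Gamma=f\Lambda f$ is finitely generated and Morita equivalent to $\Lambda$. As in \cite{De}, $(\gr A)G$ is the tensor algebra over $S$ of $(J/J^2)G$, and $f(\gr A)Gf\simeq k(Q_G)$. This gives $\theta\colon k(Q_G)\to\Gamma$ satisfying (a) with $\fm=f(JG)f$. Condition (b) is lemma \ref{num}. So proposition \ref{rec} applies.

\subsection{Proof of theorem \ref{th2}}\label{pr2}

Put $A=k\overline Q$, $\Lambda=AG$, $S=RG$ and $\Gamma=\Lambda/(r)=(\Pi_Q)G$. The dimension vector of a module records its $S$-module structure. Since $g^{[G:H]}$ is linear for all $g$, section \ref{pr1} applies to $\Lambda$. In particular \eqref{euler} holds for $\Lambda$, with the Euler form of $(\overline Q)_G$. Set $(\alpha,\beta)=\sum_v\alpha_v\beta_v+\langle\alpha,\beta\rangle$.

\emph{Step 1: extensions.} This is an equivariant form of \cite[lemma 1]{CB1}. For $N,N'\in\md\Gamma$, let $\Der(N,N')$ be the space of derivations $A\to\Hom_k(N,N')$ vanishing on $R$. Consider the $G$-equivariant complex
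\begin{equation}\label{cx}
\Hom_R(N,N')\xrightarrow{\ d\ }\Der(N,N')\xrightarrow{\ \xi\mapsto\xi(r)\ }\Hom_R(N,N'),
\end{equation}
where $(d\varphi)(a)=a\varphi-\varphi a$. The first two cohomology groups of its $G$-invariant part are $\Hom_\Gamma(N,N')$ and $\Ext^1_\Gamma(N,N')$.

Let $\xi\in\Der(N,N')$ and $\eta\in\Der(N',N)$. As $A$ is a tensor algebra, there is a linear map $\zeta\colon A\to\End_k(N)$ vanishing on $R$ with
\begin{equation}\label{zeta}
\zeta(ab)=a\zeta(b)+\eta(a)\xi(b)+\zeta(a)b .
\end{equation}
Put $c(\eta,\xi)=\tr\zeta(r)$. Expanding gives
$$c(\eta,\xi)=\sum_a\tr\bigl(\eta(a)\xi(a^*)-\eta(a^*)\xi(a)\bigr).$$
So $c$ is independent of $\zeta$ and is a perfect pairing. It is $G$-invariant by its definition, because $G$ fixes $r$. Taking $\zeta=-\varphi\xi$ and $\zeta=\eta\varphi$ respectively gives
$$c(d\varphi,\xi)=-\tr(\varphi\,\xi(r)),\qquad c(\eta,d\varphi)=\tr(\eta(r)\varphi).$$
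Thus the complexes \eqref{cx} for $(N,N')$ and $(N',N)$ are dual, and so are their invariant parts.

It follows that $c$ pairs $\Ext^1_\Gamma(N',N)$ perfectly with $\Ext^1_\Gamma(N,N')$. Also, the trace identifies the last cohomology group of the invariant part of \eqref{cx} with $\Hom_\Gamma(N',N)^*$. Taking Euler characteristics and using \eqref{euler} for $\Lambda$, we get
\begin{equation}\label{ext}
\dim\Ext^1_\Gamma(N,N')=\dim\Hom_\Gamma(N,N')+\dim\Hom_\Gamma(N',N)-(\alpha,\beta),
\end{equation}
where $\alpha,\beta$ are the dimension vectors of $N,N'$.

\emph{Step 2: local structure.} Results of the following kind are known for $2$-Calabi--Yau algebras \cite{BGV,KS}. We give a proof which covers all characteristics and infinite sets of simple modules.

\begin{lem}\label{loc}
Let $\cS=\{N_i\}$ be a set of pairwise non-isomorphic simple modules in $\md\Gamma$. Its Ext-quiver is the double of a quiver $Q_\cS$. The category of modules in $\md\Gamma$ with composition factors in $\cS$ is equivalent to the category of finite-dimensional nilpotent representations of $\overline{Q_\cS}$ satisfying the preprojective relations.
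\end{lem}

\begin{proof}
Let $T$ be the completed path algebra of the Ext-quiver, consisting of all formal linear combinations of paths. Let $\fr^n$ be the closed ideal spanned by the paths of length at least $n$. By Gabriel's description of length categories \cite{Ga}, our category is that of the finite-dimensional discrete modules over $B=T/\fc$, for a closed ideal $\fc\subset\fr^2$. The equivalence sends $V$ to $\bigoplus_iN_i\otimes e_iV$, where $\Gamma$ acts through a homomorphism
$$\rho\colon\Gamma\to E(B)=\prod_{i,j}\Hom_k(N_j,N_i)\otimes e_iBe_j .$$
Here $e_i$ denotes a vertex idempotent of $T$. As $S$ is separable, we may conjugate $\rho$ so that $\rho(S)$ involves only trivial paths. The coefficients of the arrows in $\rho$ are then invariant derivations which represent bases of the spaces $\Ext^1_\Gamma(N_j,N_i)$.

Lift $\rho$ to $\tilde\rho\colon\Lambda\to E(T)$, with the same values on $S$. This can be done successively along the square-zero extensions of the rings $E(T/(\fc\cap\fr^n))$. At each stage, the liftings of the homomorphism from the tensor algebra $A$ form a non-empty affine space. The group $G$ acts affinely on it, and we take a fixed point.

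Let $w_i\in e_i\fc e_i$ be the trace over $N_i$ of the $(i,i)$ block of $\tilde\rho(r)$. We claim that the $w_i$ generate the closed ideal $\fc$. If not, they lie in a closed ideal $\fc'$ of codimension one in $\fc$. Then $\fc/\fc'$ is killed by $\fr$ on both sides and equals $e_i(\fc/\fc')e_j$ for some $i,j$. As $r$ commutes with $S$, the image of $\tilde\rho(r)$ modulo $\fc'$ is an element of $\Hom_S(N_j,N_i)$. It has trace zero if $i=j$. By step 1, it equals $\xi(r)$ for an invariant derivation $\xi$. Subtracting $\xi$, we lift $\rho$ to a homomorphism $\Gamma\to E(T/\fc')$.

This lifting gives an exact functor from finite-dimensional discrete $T/\fc'$-modules to $B$-modules, which is isomorphic to the identity on $B$-modules. Such a functor is restriction along a continuous section of $T/\fc'\to B$. A section is surjective because $\fc\subset\fr^2$. This contradicts $\fc'\neq\fc$ and proves the claim.

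Since $r$ is a sum of commutators, $w=\sum_iw_i$ lies in the closed span of the commutators of $T$. The coefficient in $\tilde\rho$ of a path of length two satisfies \eqref{zeta}. So the quadratic part of $w$ is given by the pairings $c$, and it is non-degenerate. It is alternating, being a sum of commutators. After a linear change of arrows, it is therefore $\sum_a[a,a^*]$, where $a$ runs over the arrows of a quiver $Q_\cS$ whose double is the Ext-quiver.

Suppose that $w\equiv\sum_a[a,a^*]$ modulo $\fr^n$, with $n\geqslant3$. The part of $w$ of degree $n$ is a sum of commutators supported on closed paths. So it can be written $\sum_a([a,f_a]+[g_a,a^*])$, with $f_a$ parallel to $a^*$ and $g_a$ parallel to $a$, both of degree $n-1$. The substitution $a\mapsto a-g_a$, $a^*\mapsto a^*-f_a$ removes it. These substitutions are continuous, as there are finitely many arrows between two vertices. Their composites converge to an automorphism of $T$ which sends $w$ to $\sum_a[a,a^*]$.
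\end{proof}

Apply the lemma to the simple modules killed by the arrows. Since $r\in J^2$, their Ext-quiver is $(\overline Q)_G$. Hence $(\overline Q)_G=\overline{Q'}$ for a quiver $Q'$, and $(-,-)$ is the symmetrized Euler form of $Q'$.

\emph{Step 3: $\Gamma$ and $\Pi_{Q'}$ have simple modules in the same dimension vectors.}
Fix an $S$-module $U$ of dimension vector $\alpha$. Let $Z$ be the scheme of $\Gamma$-module structures on $U$. It is the $G$-fixed locus in the cone of $\Pi_Q$-module structures on the $R$-module $U$. As $H$ acts linearly, its fixed locus is again a cone. Smith's theorem for $G/H$ shows that $Z$ is connected. Let $Z^s\subset Z$ be the closure of the open set of simple modules. It is a union of irreducible components.

Let $N=\bigoplus_iN_i^{m_i}\in Z$ be semisimple, and let $\cS=\{N_i\}$. A \emph{family through $N$} is a $\Gamma\otimes C$-module which is finite and free over $C$ and has special fibre $N$, where $C$ is a complete noetherian local $k$-domain with residue field $k$. Call it \emph{simple} if its generic fibre is absolutely simple. Up to isomorphism, the families are given by the local maps $\widehat{\mathcal O}_{Z,N}\to C$. Each of these factors through the quotient by a minimal prime, and the minimal primes lie over the generic points of the components through $N$. Hence:
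\begin{enumerate}
\item[(i)] $N\in Z^s$ if and only if there is a simple family through $N$;
\item[(ii)] all components through $N$ lie in $Z^s$ if and only if every family through $N$ is a base change of a simple one.
\end{enumerate}

A family is a module over the completion $\widehat\Gamma$ of $\Gamma$ at the annihilator of $N$. The algebras $\Gamma\otimes C$ and $\widehat\Gamma\otimes C$ have the same image in its ring of $C$-linear endomorphisms, since submodules of finite $C$-modules are closed. By lemma \ref{loc} and its proof, $\widehat\Gamma$ is Morita equivalent to the completion of $\Pi_{Q_\cS}$. So the conditions on families in (i) and (ii) may be tested on the zero representation of $\Pi_{Q_\cS}$ of dimension vector $m=(m_i)$.

By \cite[theorem 1.2]{CB2}, if a preprojective algebra has a simple module of dimension vector $m$, then its variety of representations of dimension vector $m$ is irreducible. Therefore the conditions in (i) and in (ii) are both equivalent to the existence of a simple $\Pi_{Q_\cS}$-module of dimension vector $m$.

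Suppose that a component $Y$ of $Z$ meets $Z^s$. The closed set $Y\cap Z^s$ is stable under the connected group $\Aut_S(U)$, so it contains a semisimple module. By the previous paragraph, $Y\subset Z^s$. As $Z$ is connected, $Z^s$ is empty or equal to $Z$. So $Z^s\neq\emptyset$ if and only if $Z^s$ contains the module $U$ on which the arrows act by zero. For this module, $Q_\cS$ is the support of $\alpha$ in $Q'$, and $m=\alpha$. This proves the assertion of step 3.

\emph{Step 4: conclusion.}
Let $N\in Z$ be simple. By \eqref{ext}, the even integer $(\alpha,\alpha)$ is at most $2$. If it equals $2$, then \eqref{ext} excludes a second simple module of dimension vector $\alpha$.

Otherwise $Q_{\{N\}}$ has a loop. Lemma \ref{loc} then gives a family through $N$ over $k[[t]]$ which is non-trivial to first order. So the orbit of $N$ is not open in $Z$, and some component of $Z$ contains two non-isomorphic simple modules. Their orbits are closed, hence separated by an invariant function. This function takes all but finitely many values on the simple modules of the component. So there are exactly $|k|$ simple modules of dimension vector $\alpha$.

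All four steps also apply to $\Pi_{Q'}$ with the trivial group. We obtain a bijection between the simple objects of $\md\Gamma$ and $\md\Pi_{Q'}$ which preserves dimension vectors. By \eqref{ext}, it is an isomorphism of Ext-quivers. The preprojective relations do not depend on the orientation, up to signs of arrows. So lemma \ref{loc}, applied to all simple modules on each side, proves theorem \ref{th2}.

\subsection{Proof of corollary \ref{c1}}\label{prc}

The variety of algebra homomorphisms $kQ\to k$ is $\coprod_{i\in I}\mathbb A^{\ell_i}$, where $\ell_i$ is the number of loops at $i$. The group $G$ acts on it. Suppose that the stabilizer of each component has a fixed point in that component. Then there is a $G$-stable set with exactly one point in each component. The intersection of the corresponding kernels is $G$-stable, and it is the image of $J$ under a translation.

The fixed points exist by Smith's theorem if $G$ is a $p$-group, and trivially if $Q$ has no loops. So (1) and (2) follow from theorem \ref{th1}. Translations of $k\overline Q$ fix $r$ and the $e_i$, so (3) follows from theorem \ref{th2} with $H=1$.

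\subsection{Proof of theorem \ref{th3}}

We need a graded form of Seshadri's theorem, which we prove by his argument \cite{Ses}. Over $\mathbb C$ it is a special case of \cite{MMP}.

\begin{lem}\label{ses}
Grade $k[x,y]$ by $\Z/m\times\Z/n$, with $\deg x=(1,0)$ and $\deg y=(0,1)$. Then every finitely generated graded projective module $P$ has a homogeneous basis.
\end{lem}

\begin{proof}
Let $K$ be a commutative graded ring whose non-zero homogeneous elements are invertible. Homogeneous elements of $K[y]$ admit Euclidean division. So a homogeneous matrix over $K[y]$ can be put in echelon form by homogeneous elementary column operations.

First take for $K$ the localization of $k[x]$ at its non-zero homogeneous elements. Then $K\otimes_{k[x]}P$ is the image of a homogeneous matrix, so it has a homogeneous basis. Hence $P$ has a graded free submodule $L$ such that $P/L$ is killed by a non-zero homogeneous element of $k[x]$. Choose $L$ maximal with these properties.

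Suppose that $L\neq P$. Then some $\pi$, equal to $x$ or to $x^m-\lambda$ with $\lambda\neq0$, kills a non-zero element of $P/L$. So $L/\pi L\to P/\pi P$ is not injective. Embed $P/\pi P$ in a graded free module, and apply the first paragraph with $K=k[x]/(\pi)$. The echelon form has a zero column. The column operations lift to $k[x,y]$, so $L$ has a homogeneous basis with a member $\ell\in\pi P$. Replacing $\ell$ by $\ell/\pi$ enlarges $L$, a contradiction.
\end{proof}

Let $A=kQ$ have polynomial growth. In the notation of section \ref{prc} we have $\ell_i\leqslant1$, and a group of invertible order acting on the affine line has a fixed point. So we may assume that $G$ stabilizes $J$. By lemma \ref{norm}, we may also assume that it permutes the $e_i$.

Write $i\sim j$ if $e_iAe_j$ and $e_jAe_i$ are both non-zero. Then $A=B\oplus\fn$, where
$$B=\bigoplus_{i\sim j}e_iAe_j,\qquad\fn=\bigoplus_{i\not\sim j}e_iAe_j .$$
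Here $B$ is the path algebra of the union of the strongly connected components, $\fn$ is a nilpotent ideal, and both are $G$-stable. If $a\colon i\to j$ lies on a cycle, then $a$ is, up to a scalar, the only generator of the free $e_iAe_i$-module $e_jJe_i$. Hence $G$ acts linearly on $B$.

The $B$-bimodule $\fn/\fn^2$ is finitely generated and projective, and $\bigoplus_n\fn^n/\fn^{n+1}$ is its tensor algebra. By averaging, choose a $G$-stable sub-bimodule $P$ with $\fn=P\oplus\fn^2$. As $\fn$ is nilpotent, $A=T_B(P)$. Therefore $AG=T_{BG}(PG)$. The $BG$-bimodule $PG$ is projective as a $B$-bimodule, hence projective by Maschke's argument for $G\times G$.

Take $f\in RG$ as in section \ref{pr1}. By the linear case, $f(BG)f=kC$ for a quiver $C$. The arrows of a disjoint union of oriented cycles span an invertible bimodule over its vertex algebra, and this property passes to skew group algebras. So $C$ is a disjoint union of oriented cycles and isolated vertices. Moreover,
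$$f(AG)f=T_{kC}(P'),\qquad\text{where }P'=f(PG)f$$
is a finitely generated projective $kC$-bimodule.

Decompose $P'$ according to pairs of components of $C$. A bimodule over two cycles of lengths $m$ and $n$ is the same as a $\Z/m\times\Z/n$-graded $k[x,y]$-module, so lemma \ref{ses} applies to it. If one of the two components is an isolated vertex, lemma \ref{norm}(1) applies instead. Thus $P'$ is a direct sum of bimodules $kCf_v\otimes f_wkC$.

Consequently $f(AG)f$ is a path algebra, with arrow ideal $f(JG)f$. Its arrows form a basis of $f((J/J^2)G)f$, so its quiver is $Q_G$. This proves theorem \ref{th3}.

\begin{thebibliography}{MMP}

\bibitem[Al]{Al} F. Albrecht, On projective modules over semi-hereditary rings, \emph{Proc. Amer. Math. Soc.} 12 (1961), 638--639.

\bibitem[Be]{Be} G. M. Bergman, Modules over coproducts of rings, \emph{Trans. Amer. Math. Soc.} 200 (1974), 1--32.

\bibitem[BGV]{BGV} R. Bocklandt, F. Galluzzi and F. Vaccarino, The Nori--Hilbert scheme is not smooth for 2-Calabi--Yau algebras, \emph{J. Noncommut. Geom.} 10 (2016).

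\bibitem[Ch]{Ch} W. Chin, Hereditary and path coalgebras, \emph{Comm. Algebra} 30 (2002), 1829--1831.

\bibitem[CM]{CM} W. Chin and S. Montgomery, Basic coalgebras, in \emph{Modular interfaces}, AMS/IP Stud. Adv. Math. 4 (1997), 41--47.

\bibitem[CB1]{CB1} W. Crawley-Boevey, On the exceptional fibres of Kleinian singularities, \emph{Amer. J. Math.} 122 (2000), 1027--1037.

\bibitem[CB2]{CB2} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, \emph{Compositio Math.} 126 (2001), 257--293.

\bibitem[De]{De} L. Demonet, Skew group algebras of path algebras and preprojective algebras, \emph{J. Algebra} 323 (2010), 1052--1059.

\bibitem[DZ]{DZ} M. Domokos and A. N. Zubkov, Semisimple representations of quivers in characteristic $p$, \emph{Algebr. Represent. Theory} 5 (2002), 305--317.

\bibitem[FM]{FM} G. Freudenburg and L. Moser-Jauslin, A nonlinearizable action of $S_3$ on $\mathbb C^4$, \emph{Ann. Inst. Fourier} 52 (2002), 133--143.

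\bibitem[Ga]{Ga} P. Gabriel, Indecomposable representations II, \emph{Symposia Mathematica} XI (1973), 81--104.

\bibitem[IZ]{IZ} L. Illusie and W. Zheng, Odds and ends on finite group actions and traces, \emph{Int. Math. Res. Not.} (2013); arXiv:1001.1982.

\bibitem[KS]{KS} D. Kaplan and T. Schedler, Multiplicative preprojective algebras are 2-Calabi--Yau, \emph{Algebra Number Theory} 17 (2023).

\bibitem[LB]{LB} L. Le Bruyn, Qurves and quivers, \emph{J. Algebra} 290 (2005); arXiv:math/0406618.

\bibitem[LP]{LP} L. Le Bruyn and C. Procesi, Semisimple representations of quivers, \emph{Trans. Amer. Math. Soc.} 317 (1990), 585--598.

\bibitem[LM]{LM} P. Le Meur, On the Morita reduced versions of skew group algebras of path algebras, arXiv:1810.12612.

\bibitem[MMP]{MMP} M. Masuda, L. Moser-Jauslin and T. Petrie, The equivariant Serre problem for abelian groups, \emph{Topology} 35 (1996), 329--334.

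\bibitem[NU]{NU} A. Naurazbekova and U. Umirbaev, A non-linearizable action of $S_3$ on free metabelian Lie and associative algebras, arXiv:2610.26060.

\bibitem[RR]{RR} I. Reiten and C. Riedtmann, Skew group algebras in the representation theory of Artin algebras, \emph{J. Algebra} 92 (1985), 224--282.

\bibitem[Sc]{Sc} G. W. Schwarz, Exotic algebraic group actions, \emph{C. R. Acad. Sci. Paris S\'er. I} 309 (1989), 89--94.

\bibitem[Se]{Se} J.-P. Serre, How to use finite fields for problems concerning infinite fields, \emph{Contemp. Math.} 487 (2009), 183--193.

\bibitem[Ses]{Ses} C. S. Seshadri, Triviality of vector bundles over the affine space $K^2$, \emph{Proc. Nat. Acad. Sci. U.S.A.} 44 (1958), 456--458.

\end{thebibliography}

\end{document}
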